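# The τ₂-model at irrational coupling: completeness of the SOV eigenstates and Cantor structure of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-adjoint τ₂-model with unitary Weyl generators when $q=e^{-i\pi\beta^2}$ is not a root of unity. The number $N\ge2$ of sites is arbitrary, $\beta^2$ is Diophantine, and the zeros of the quantum determinant are distinct. No parameter is assumed small. We prove: i) Sklyanin's separation of variables (SOV) is implemented by a bounded operator with bounded inverse. ii) In almost every member of an explicit family of irreducible representations, the transfer matrix has simple pure point spectrum, and holomorphic solutions of the Baxter equation give all its eigenstates. iii) The joint spectrum of the $N-1$ commuting Hamiltonians is a Cantor set (compact, perfect and totally disconnected) of positive Lebesgue measure in $\mathbb R^{N-1}$.

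## 1 Introduction

Bazhanov and Stroganov [1] found the τ₂-model as the link between the six-vertex and chiral Potts models. At roots of unity it is finite dimensional, and Sklyanin's method [2] was developed for it in [3]. Building on work on the lattice sine-Gordon model [4], Grosjean and Niccoli [5] characterized its spectrum by a functional equation. They also proved the completeness of Bethe equations for a class of self-adjoint representations.

The shortest chains give Hamiltonians of Hofstadter type [6, 7, 8], with $\beta^2$ as the magnetic flux. For one degree of freedom, irrational flux is well understood. Jitomirskaya [9] proved localization for the almost Mathieu operator. Puig [10] proved that its spectrum is a Cantor set for Diophantine flux and non-critical coupling, and Avila and Jitomirskaya [11] solved this Ten Martini problem in full. Later results cover long-range operators [12, 13], the extended Harper model [14], all Schrödinger operators of type I [15], and the opening of gaps at critical coupling (see [16] and its references). Cantor spectrum is also known perturbatively for some multidimensional operators [17]. Each of these results concerns a single operator.

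### 1.1 Motivations

Remark 4 of [5] asks what becomes of the τ₂-spectrum, and of its description by the Baxter equation, for irrational $\beta^2$. This is a Hofstadter problem with $N-1$ interacting degrees of freedom. It presents three difficulties:

i) The SOV bases of [3, 5] are built using cyclicity. The operator $\mathsf B$ is not normal, so in infinite dimension the spectral theorem does not diagonalize it.

ii) The separated Baxter operators are not self-adjoint. The rotation number and monotonicity arguments of one-body theory are therefore unavailable.

iii) The spectrum lies in $\mathbb R^{N-1}$. For $N\ge3$, empty interior or even zero measure would not make it totally disconnected.

We solve the problem for every $N$, for almost every $\beta^2$, and for an explicit open dense set of couplings. Theorem 1 constructs the SOV representation and Theorem 2 proves completeness. Theorems 3 and 4 show that the joint spectrum is a Cantor set of positive measure. To our knowledge, such a statement was not known for any interacting chain of arbitrary length. Coinciding zeros of the quantum determinant, which occur for the homogeneous chain, are not covered.

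Several tools are borrowed. Lemma 4 uses the interpolation method of [9, 12]; see [13] for the self-adjoint non-perturbative case. Lemma 6 is a quantitative non-self-adjoint form of Puig's simplicity argument, using a two-dimensional center as in [15]. The determinant in Lemma 3 is Atkinson's [18]. The new steps are the convergence proof for the SOV transformation and the use of the scalar product of the whole chain to open gaps in the separated equations.

### 1.2 Organization of the paper

Section 2 defines the model and bounds its fused transfer matrices. Section 3 gives the SOV representation. Section 4 proves completeness and Section 5 the Cantor structure. Appendix A proves Theorem 1, and Appendix B proves the estimates on the separated equations.

## 2 The τ₂-model

### 2.1 Definitions and first properties

Put $\theta=\beta^2$, $q=e^{-i\pi\theta}$, $\omega=q^{-2}=e^{2\pi i\theta}$ and $g=N-1$. The letters $C,c$ denote positive constants depending only on the model, and $\|s\|_{\mathbb T}=\operatorname{dist}(s,\mathbb Z)$.

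Let $u_n,v_n$ be unitary Weyl generators, $u_nv_m=q^{\delta_{nm}}v_mu_n$. The Lax operator is

$$
\mathsf L_n(\lambda)=\begin{pmatrix}\alpha_n(\lambda^2v_n-\bar a_nb_nv_n^{-1})&\lambda u_n(q^{-1/2}a_nv_n+q^{1/2}b_nv_n^{-1})\\-\lambda u_n^{-1}(q^{1/2}\bar b_nv_n+q^{-1/2}\bar a_nv_n^{-1})&\bar\alpha_n(\lambda^2v_n^{-1}-a_n\bar b_nv_n)\end{pmatrix},\qquad|\alpha_n|=1 .
$$

Up to a scalar factor, this is the general self-adjoint Lax operator of [5, Lemma 2]. The two signs allowed there are exchanged by $\lambda\to i\lambda$. With $x=\lambda^2$ we write

$$
\mathsf M(\lambda)=\mathsf L_N\cdots\mathsf L_1=\begin{pmatrix}\mathsf A(x)&\lambda\mathsf B(x)\\\lambda\mathsf C(x)&\mathsf D(x)\end{pmatrix},\qquad\tau_2(x)=\mathsf A(x)+\mathsf D(x)=\sum_{i=0}^NH_ix^i .
$$

The $H_i$ are self-adjoint. They commute with each other and with $\Theta=\prod_nv_n$, and $H_0,H_N$ are functions of $\Theta$. **Throughout the paper we assume:**

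- **(D)** $\|m\theta\|_{\mathbb T}\ge c|m|^{-C}$ for all integers $m\ne0$.
- **(G)** The $2N$ numbers $|a_n|,|b_n|$ are nonzero and distinct. We list them as $\mu_1<\dots<\mu_{2N}$.

Condition (D) has two standard consequences.

- **(F1)** A holomorphic function of zero mean on an annulus about $0$ can be written as $\varphi(\omega x)-\varphi(x)$, and also as $\varphi(\omega x)+\varphi(x)$. In each case $\varphi$ is holomorphic there and has zero mean.
- **(F2)** The product of $|2\sin\pi(s+m\theta)|$ over $K$ consecutive integers $m$, with its smallest factor omitted, is $e^{o(K)}$ uniformly in $s$ (cf. [9, 11]). The same holds for $\theta/2$. In particular, Gaussian binomials of order at most $K$ in base $\omega$ or $q$ have modulus $e^{o(K)}$.

Each Lax operator factorizes into two of Volterra type [19],

$$
\mathsf l(\lambda)=\begin{pmatrix}\lambda U&\mu V\\-\mu V^{-1}&\lambda U^{-1}\end{pmatrix},\qquad VU=qUV .
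$$

Indeed, take two commuting copies with $\mu=|a_n|$ and $\mu'=|b_n|$. The substitution

$$
U'U\mapsto\alpha_nv_n,\qquad U'V\mapsto\tfrac{a_n}{|a_n|}q^{-1/2}u_nv_n,\qquad V'U^{-1}\mapsto\tfrac{b_n}{|b_n|}q^{1/2}u_nv_n^{-1}
$$

respects the commutation relations and sends $\mathsf l'\mathsf l$ to $\mathsf L_n$.

The operator $\mathsf l(\lambda)\otimes\mathsf l(\lambda/q)$ multiplies the antisymmetric tensor by $x/q+\mu^2$. The quantum determinant is therefore

$$
\mathsf A(x)\mathsf D(\omega x)-\frac xq\,\mathsf B(x)\mathsf C(\omega x)=\Delta(x)=\prod_{i=1}^{2N}(x/q+\mu_i^2).\tag{2.1}
$$

### 2.2 Representations at irrational coupling

An entry of $\mathsf M$ is a sum over paths, that is, over sequences of $2N+1$ indices in $\{1,2\}$ with fixed ends. A path contributes a unitary monomial times a weight. The weight has a factor $\lambda$ for each diagonal step and the relevant $\mu_i$ for each other step.

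The exponent of $u_n$ in the monomial is the difference of the indices on the two sides of site $n$. The exponent of $v_n$ is $\pm1$ according to the middle index. Thus:

- **(V)** The monomials in one entry of $\mathsf M$ are distinct, and their exponents are the vertices of a parallelepiped.

Let $p_i$ be the monomial of the path that starts in the first row and is diagonal exactly at the factors carrying $\mu_1,\dots,\mu_i$. Its weight is $\lambda^ie_i$, where $e_i=\mu_{i+1}\cdots\mu_{2N}$. Among the paths from the first row with $i$ diagonal steps, it is the unique heaviest.

For $i<i'$, the factors at which only one of the two paths is diagonal contribute alternately $q$ and $q^{-1}$ to their commutator. Hence $p_ip_{i'}=qp_{i'}p_i$ if $i'-i$ is odd, and they commute otherwise. Put

$$
Y_j=p_{2j}\ \ (0\le j\le N),\qquad Z_j=p_{2j-1}\ \ (1\le j\le N),\qquad X_j=-Z_jZ_{j+1}^{-1}\ \ (1\le j\le g).
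$$

Then $Y_jX_k=\omega^{\delta_{jk}}X_kY_j$, $Y_N\propto\Theta$ and $Y_0\propto\Theta^{-1}$.

Let $\mathcal A$ be the Banach algebra of absolutely convergent series in the monomials whose $v$-exponents all have the same parity. It contains the entries of $\mathsf M$, and its exponent lattice has index $2^{N-1}$ in $\mathbb Z^{2N}$. The commutation matrix of $Y_1,\dots,Y_N$ with $Z_1,\dots,Z_N$ has determinant $\pm2^{N-1}$, so these elements generate $\mathcal A$. The $H_i$ are therefore Laurent polynomials in $\Theta$ and the pairs $X_j,Y_j$, $1\le j\le g$.

Fix any unimodular value of $\Theta$. For $\rho\in\mathbb T^g$ define the irreducible representation $\pi_\rho$ on $\ell^2(\mathbb Z^g)$ by

$$
X_j\delta_m=\delta_{m+\mathbf e_j},\qquad Y_j\delta_m=e^{2\pi i(\rho_j+m_j\theta)}\delta_m .
$$

We identify a sequence $\psi$ with the function $\sum_m\psi_mX^m$ on the torus.

Let $\Sigma\subset\mathbb R^g$ be the joint spectrum of $H_1,\dots,H_g$. The C\*-algebra generated by the $X_j,Y_j$ is simple, so $\Sigma$ is the same in all its representations. We write $\operatorname{tr}$ for its trace, the constant term. To $t\in\mathbb C^g$ we attach the polynomial $t(x)=\sum_{i=0}^Nt_ix^i$, where $t_0\in[-2e_0,2e_0]$ and $t_N\in[-2,2]$ are the values of $H_0$ and $H_N$.

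### 2.3 Fusion and the Baxter operator

Define $\tau^{(0)}=1$, $\tau^{(1)}=\tau_2$ and

$$
\tau^{(n+1)}(x)=\tau^{(n)}(x)\tau_2(\omega^nx)-\Delta(\omega^{n-1}x)\tau^{(n-1)}(x).\tag{2.2}
$$

**Lemma 1.** *Allow complex $\mu_i$ with increasing moduli in the path weights. Uniformly in $x$ and the $\mu_i$, the norms in $\mathcal A$ satisfy*

$$
\|\tau^{(n)}(x)\|\le e^{o(n)}\prod_i\max(|x|^{1/2},|\mu_i|)^n,\qquad\Big\|\prod_{m=0}^{n-1}\mathsf B(\omega^mx)\Big\|\le e^{o(n)}\max_k|e_{2k-1}x^{k-1}|^n .
$$

*Proof.* We use fusion [20]. Put $\lambda_k=q^{1-k}\lambda$. The operator $\mathsf M(\lambda_1)\otimes\dots\otimes\mathsf M(\lambda_n)$ preserves antisymmetry in any two adjacent factors. It therefore descends to an operator $\mathsf M^{(n)}$ on $\operatorname{Sym}^n\mathbb C^2$, which is the product of the $2N$ operators $\mathsf l^{(n)}$. The exact sequence

$$0\to\operatorname{Sym}^{n-1}\to\operatorname{Sym}^n\otimes\,\mathbb C^2\to\operatorname{Sym}^{n+1}\to0$$

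shows that the traces of the $\mathsf M^{(n)}$ obey (2.2). The upper right entry of $\mathsf M^{(n)}$ is $\prod_k\lambda_k\mathsf B(\lambda_k^2)$.

The operator $\mathsf l^{(n)}$ sends the basis monomial $\xi_1^J\xi_2^{n-J}$ to

$$
\prod_{k\le J}(\xi_1\lambda_kU-\xi_2\mu V^{-1})\prod_{k>J}(\xi_1\mu V+\xi_2\lambda_kU^{-1}).
$$

In either product, exchanging two different adjacent choices gives a factor $\omega^{\pm1}$. So both expand with Gaussian binomials in base $\omega$.

By (F2), an entry of $\mathsf M^{(n)}$ is then a sum of polynomially many terms, each of norm $e^{o(n)}$ times a product of $n$ path weights. For the upper right entry all $n$ paths run from $1$ to $2$. Bounding each weight by the largest one gives the result. ∎

Factorize $\Delta(x)=\mathtt a(x)\mathtt d(\omega x)$ with

$$
\mathtt a(x)=\prod_{i\text{ odd}}(x/q+\mu_i^2),\qquad\mathtt d(x)=\prod_{i\text{ even}}(qx+\mu_i^2).
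$$

The Baxter operator with multiplier $\zeta$ is

$$
(\mathcal B_\zeta Q)(x)=\zeta\,\mathtt a(x)Q(\omega x)+\zeta^{-1}\mathtt d(x)Q(x/\omega)-t(x)Q(x).
$$

For $1\le j\le g$ and $r>0$ put

$$
\Omega_j=\{\mu_{2j}^2<|x|<\mu_{2j+1}^2\},\qquad r_j=\mu_{2j}\mu_{2j+1},
$$

$$
\zeta_j=q^j\prod_{k>j}\frac{\mu_{2k}}{\mu_{2k-1}},\qquad y(r)=\prod_{k=1}^N\Big(\frac{\max(r,\mu_{2k}^2)}{\max(r,\mu_{2k-1}^2)}\Big)^{1/2}.
$$

The function $y$ equals $|\zeta_j|$ on $\Omega_j$ and decreases strictly on each interval $(\mu_{2k-1}^2,\mu_{2k}^2)$.

**Lemma 2.** *Let $t\in\Sigma$, $r\notin\{\mu_i^2\}$ and $|\zeta|\ne y(r)$. Then $\mathcal B_\zeta$ is invertible on $L^2(|x|=r)$.*

*Proof.* Let $T=\left(\begin{smallmatrix}t/\mathtt a&-\mathtt d/\mathtt a\\1&0\end{smallmatrix}\right)$. Up to bounded factors, the entries of $T(\omega^{n-1}x)\cdots T(x)$ are values at $t$ of fused transfer matrices, divided by $\prod_{m<n}\mathtt a(\omega^mx)$.

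By Lemma 1 and (F1), this product has norm at most $y(r)^ne^{o(n)}$. Its determinant has modulus comparable to $y(r)^{2n}$, so its inverse has norm at most $y(r)^{-n}e^{o(n)}$. The weighted rotation defined by $T$ therefore has its spectrum on the circle of radius $y(r)$. Solving $\mathcal B_\zeta Q=f$ amounts to applying its resolvent at $\zeta$. ∎

## 3 SOV representation

### 3.1 The separating transformation

Put $x_j=r_jX_j$.

**Theorem 1.** *There is an invertible $S\in\mathcal A$ commuting with $\Theta$, such that $S$ and $S^{-1}$ have exponentially decaying coefficients and*

$$
S^{-1}\mathsf B(x)S=\mu_{2N}Z_N\prod_{j=1}^g(x-x_j),\tag{3.1}
$$

$$
\sum_{i=0}^Nx_j^i\,S^{-1}H_iS=\zeta_j\mathtt a(x_j)Y_j+\zeta_j^{-1}\mathtt d(x_j)Y_j^{-1}\qquad(1\le j\le g).\tag{3.2}
$$

The proof is in Appendix A.

### 3.2 The separated equations

We pass to a real gauge. On $\Omega_j$, the logarithm of $\Delta(x)/(e_{2j}^2(x/q)^{2j})$ has zero mean, and its $m$-th Laurent coefficient lies in $q^{-m}\mathbb R$. Also $1+\omega^m\in q^{-m}\mathbb R$. By (F1) there are zero-free holomorphic functions $E_j,\Phi_j$ on $\Omega_j$ with

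$$
E_j(x)E_j(\omega x)=\frac{\Delta(x)}{e_{2j}^2(x/q)^{2j}},\qquad\zeta_j\mathtt a(x)\Phi_j(\omega x)=e_{2j}x^jE_j(x)\Phi_j(x),
$$

where $\log E_j$ has zero mean and real coefficients.

For $\zeta=\zeta_je^{2\pi i\rho}$, the substitution $Q=\Phi_j\psi$ turns $\mathcal B_\zeta$, up to a zero-free factor, into

$$
P_j(t,\rho)=Y_j+Y_j^{-1}-\frac{t(x_j)}{e_{2j}x_j^jE_j(x_j)} .
$$

On $\ell^2(\mathbb Z)$ this operator reads

$$
(P_j\psi)_m=2\cos2\pi(\rho+m\theta)\,\psi_m-\sum_l\hat V_{m-l}(t)\psi_l .
$$

The coefficients $\hat V_l(t)$ decay exponentially and are **real** for real $t$. For any integer $k$, the reflection $\iota:m\mapsto k-m$ gives

$$
P_j(t,\rho)^{\mathsf T}=\iota\,P_j(t,-k\theta-\rho)\,\iota .\tag{3.3}
$$

Put $\tilde S=S\prod_j\Phi_j(x_j)$, $\tilde H_i=\tilde S^{-1}H_i\tilde S$ and $W_{ji}=-\partial P_j/\partial t_i$. Then (3.2) becomes

$$
P_j=\sum_{i=1}^gW_{ji}(\tilde H_i-t_i).\tag{3.4}
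$$

Here $P_j=P_j(t,\rho_j)$ acts in the $j$-th factor of $\ell^2(\mathbb Z)^{\otimes g}$, and $W_{ji}$ is a function of $x_j$. The determinant $\mathcal D=\det(W_{ji})$ is a zero-free multiple of the Vandermonde determinant of the $x_j$. It is invertible because the $r_j$ are distinct.

The next lemma records what self-adjointness of the chain implies for the $P_j$.

**Lemma 3.** *a) A real $t$ belongs to $\Sigma$ if and only if no $P_j$ is bounded below.*

*b) Let $t\in\Sigma$, and let $\psi_j$ be unit vectors with $\|P_j\psi_j\|\le\eta$. Suppose that $W_{ji}\psi_j=P_j\varphi_{ji}+h_{ji}$ with $\|\varphi_{ji}\|\le L$ and $L\ge1$. Then*

$$
\Big\|\sum_{\pi\in\mathfrak S_g}\operatorname{sgn}\pi\,\bigotimes_jh_{j\pi(j)}\Big\|\ge c-C\eta L^g .
$$

*Proof.* By (3.4), the $P_j$ and the $\tilde H_i-t_i$ have the same approximate common null vectors. Taking tensor products gives a).

For b), Cramer's rule gives $\mathcal D(\tilde H_i-t_i)=\sum_j\operatorname{cof}_{ji}P_j$. The cofactor $\operatorname{cof}_{ji}$ does not contain $x_j$, so it commutes with $P_j$. Multiplying on the right by $W_{j'i}$ and summing over $i$ yields

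$$
\mathcal D^{-1}P_{j'}=\sum_i(\tilde H_i-t_i)W_{j'i}\mathcal D^{-1}.
$$

Let $\Psi=\bigotimes_j\psi_j$ and $\Xi=(\mathcal D^*)^{-1}\tilde S^*\tilde S\Psi$. Since $\tilde H_i^*\tilde S^*\tilde S=\tilde S^*\tilde S\tilde H_i$, we get

$$
\|P_j^*\Xi\|\le C\eta,\qquad\langle\Xi,\mathcal D\Psi\rangle=\|\tilde S\Psi\|^2\ge c.\tag{3.5}
$$

Now expand $\mathcal D\Psi=\sum_\pi\operatorname{sgn}\pi\bigotimes_jW_{j\pi(j)}\psi_j$. Every term containing some $P_j\varphi_{ji}$ pairs with $\Xi$ to give $O(\eta L^g)$. ∎

## 4 Characterization of the τ₂-spectrum: completeness

### 4.1 Estimates for one separated equation

Fix $j$ and write $P=P_j$. Choose $\gamma>0$ with $r_je^{\pm\gamma}\in\Omega_j$ for all $j$, so that $|\hat V_l|\le Ce^{-\gamma|l|}$. Put $\epsilon=\gamma/200$ and $\kappa=\gamma/8$. By (D) we can fix $\epsilon'>0$ such that, for large $K$,

$$
\|l\theta\|_{\mathbb T}>2e^{-\epsilon K}\qquad(0<|l|\le10e^{\epsilon'K}).\tag{4.1}
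$$

Let $P_\Lambda$ be the restriction of $P$ to an interval $\Lambda\subset\mathbb Z$. A site $m$ is *$K$-regular in $\Lambda$* if it lies in an interval $J\subset\Lambda$ of $K$ sites with

$$
\operatorname{dist}(m,\Lambda\setminus J)\ge K/8,\qquad|P_J^{-1}(l,l')|\le e^{7\epsilon K-\gamma|l-l'|}.
$$

When $\Lambda$ is not mentioned it is $\mathbb Z$. Regularity is unchanged by transposition. At such a site, for large $K$, the resolvent identity gives

$$
|u_m|\le e^{-\epsilon K}\sum_{l\in\Lambda}e^{-\gamma|m-l|/2}|u_l|+e^{8\epsilon K}\max_J|P_\Lambda u|.\tag{4.2}
$$

Suppose that every site of $\Lambda$ outside a set $\mathcal C$ is regular at some large scale not exceeding $K$. Then every polynomially bounded $u$ satisfies

$$
|u_m|\le\sup_{l\in\mathcal C}e^{-2\kappa|m-l|}|u_l|+e^{9\epsilon K}\,{\sup}'|P_\Lambda u|,\tag{4.3}
$$

where $\sup'$ runs over the intervals $J$ used. To see this, take the site $l$ maximizing $e^{-2\kappa|m-l|}|u_l|$ and apply (4.2) there if $l\notin\mathcal C$.

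A *mode of width $w$ and error $\eta$* at $(t,\rho)$ is a unit vector with $|\psi_m|\le e^{w-\kappa|m|}$ and $\|P(t,\rho)\psi\|\le\eta$.

The next four lemmas are proved in Appendix B. In all of them $t\in\Sigma$, the phase $\rho$ is real, and "large" is uniform in $t$ and $\rho$.

**Lemma 4.** *Let $K$ be large and $K\le|m-m'|\le e^{\epsilon'K}$. Suppose that $\|2\rho+l\theta\|_{\mathbb T}\ge e^{-\epsilon K}$ whenever $|l-m-m'|\le K$. Then one of $m,m'$ is $K$-regular, with the same interval, at all complex points within $e^{-7\epsilon K}$ of $(t,\rho)$.*

Call a scale $n$ *$M$-admissible* at $(t,\rho)$ if all sites with $2n<|m|\le3Mn$ are $n$-regular in this stable sense.

**Lemma 5.** *There are a phase $\rho$ and a solution of $P(t,\rho)u=0$ with $u_0=1=\sup|u_m|$. For fixed large $M$ and large $n_0$, at most one of the scales $(4M)^in_0$, $0\le i\le g$, is not $M$-admissible at $(t,\rho)$. If $n$ is admissible, the normalized restriction of $u$ to $[-Mn,Mn]$ is a mode of width $Cn$ and error $e^{-cMn}$.*

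**Lemma 6.** *There is a constant $C_1$ such that, for large $w$, no two modes of width $w$ and error $e^{-C_1w}$ at the same point $(t,\rho)$ are orthogonal.*

**Lemma 7.** *For every $A$ there is an $A'$ with the following property. Suppose $w$ is large and there is a mode of width $w$ and error $e^{-A'w}$ at $(t,\rho)$. Then, for some real $\rho'$ with $|\rho'-\rho|\le e^{-Aw}$, either $P(t,\rho')$ or its transpose has a nonzero bounded null sequence whose modulus is maximal at a site $|m|\le A'w$.*

### 4.2 Completeness of the SOV eigenstates

Call $\rho\in\mathbb T^g$ *Diophantine* if, for some $\tau$, we have $\|2\rho_j+l\theta\|_{\mathbb T}\ge|l|^{-\tau}$ for all $j$ and all large $|l|$. Almost every $\rho$ is Diophantine.

**Theorem 2.** *Let $\rho$ be Diophantine.*

*i) In $\pi_\rho$, the operators $H_1,\dots,H_g$ have an orthonormal basis of exponentially decaying joint eigenvectors. Every joint eigenvalue is simple.*

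*ii) A point $t\in\mathbb C^g$ is a joint eigenvalue if and only if, for each $j$, the Baxter equation*

$$
t(x)Q_j(x)=\zeta\,\mathtt a(x)Q_j(\omega x)+\zeta^{-1}\mathtt d(x)Q_j(x/\omega),\qquad\zeta=\zeta_je^{2\pi i\rho_j},
$$

*has a nonzero solution holomorphic near the circle $|x|=r_j$. Each $Q_j$ is then unique up to a constant, and the eigenvector is $S\prod_jQ_j(x_j)$.*

*Proof.* Let $t\in\Sigma$, and let $u$ be a polynomially bounded null sequence of $P_j$ with $u_{m_0}\ne0$. By (4.2), $m_0$ is not $K$-regular for large $K$. By Lemma 4, all sites with $3K\le|m|\le20K$ are $K$-regular. Applying (4.3) with $K=\lfloor|m|/10\rfloor$ gives $|u_m|=O(e^{-\kappa|m|})$. By Lemma 6, such sequences form a space of dimension at most one.

For spectrally almost every $t\in\Sigma$, the $H_i$ have a nonzero polynomially bounded joint generalized eigenvector $\Psi$. Then $\tilde S^{-1}\Psi$ is polynomially bounded and, by (3.4), is annihilated by every $P_j$. By the first paragraph it is a tensor product of exponentially decaying sequences, unique up to a constant. Hence $\Psi$ decays exponentially and $t$ is a simple eigenvalue. This proves i) and one direction of ii).

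Conversely, (3.4) turns any product of holomorphic solutions into an eigenvector. ∎

### 4.3 The density of states

The joint density of states $\nu$ is defined by $\int f\,d\nu=\operatorname{tr}f(H_1,\dots,H_g)$. It is the average over $\rho$ of the spectral measures of $\delta_0$ in $\pi_\rho$. Its support is $\Sigma$, since the trace is faithful.

**Theorem 3.** *The measure $\nu$ is absolutely continuous. Every nonempty relatively open subset of $\Sigma$ therefore has positive Lebesgue measure in $\mathbb R^g$.*

*Proof.* Let $\rho$ be Diophantine with all $2\rho_j\notin\mathbb Z+\theta\mathbb Z$, and let $t$ be an eigenvalue in $\pi_\rho$. Let $\psi$ be the null vector of $P_j$. By (3.5) with $\eta=0$, $P_j^{\mathsf T}$ has a null vector $\chi\in\ell^2$. By (3.3), $\psi'(X)=\chi(1/X)$ solves the equation at phase $-\rho_j$, so it also decays exponentially.

With $z=e^{2\pi i\rho_j}$, the Wronskian

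$$z\psi(\omega X)\psi'(X)-z^{-1}\psi(X)\psi'(\omega X)$$

is constant, and equals a nonzero multiple of $\chi^{\mathsf T}(\partial_\rho P_j)\psi$. Suppose it vanished. Then the meromorphic function $R=\psi/\psi'$ would obey $z^2R(\omega X)=R(X)$. It would be a monomial, which forces $2\rho_j\in\mathbb Z+\theta\mathbb Z$. So $\chi^{\mathsf T}(\partial_\rho P_j)\psi\ne0$.

Let $\mathcal G_L$ be the set of $(t,\rho)\in\Sigma\times\mathbb T^g$ at which every $P_j$ has unit right and left null vectors bounded by $Le^{-\kappa|m|}$, with $|\chi^{\mathsf T}(\partial_\rho P_j)\psi|\ge1/L$. This set is compact. By Lemma 6, the line spanned by $\psi$ is unique and hence continuous on it. For nearby points $(t,\rho)$ and $(t^1,\rho^1)$ of $\mathcal G_L$, the identity

$$
\chi^{\mathsf T}\big(P_j(t^1,\rho^1_j)-P_j(t,\rho_j)\big)\psi^1=0
$$

gives $|\rho^1_j-\rho_j|\le CL|t^1-t|$. So $\mathcal G_L$ is a finite union of graphs of Lipschitz maps $t\mapsto\rho$.

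Such maps send null sets to null sets. Hence a given null set of $t$ contains no eigenvalue in $\pi_\rho$, for almost every $\rho$. By Theorem 2 it has $\nu$-measure zero. ∎

## 5 Characterization of the τ₂-spectrum: Cantor structure

**Theorem 4.** *The joint spectrum $\Sigma$ is totally disconnected. It is a Cantor set of positive Lebesgue measure in $\mathbb R^{N-1}$.*

The second sentence follows from the first and Theorem 3. The idea of the proof is that a connected subset of $\Sigma$ must cross a resonance of one separated equation. At the crossing, an effective $2\times2$ matrix is nearly nilpotent. Lemma 6 prevents it from vanishing, and Lemma 3 prevents it from being a Jordan block.

Suppose that $\Sigma$ has a connected component $\mathcal K$ with more than one point, and fix $t^0\in\mathcal K$. For each $j$, let $\rho_j$ be the phase given by Lemma 5 at $t^0$. We choose constants successively,

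$$
1\ll A_1\ll A_2\ll A_3\ll A_4\ll M .
$$

The constants $C,c$ do not depend on them. By Lemma 5, we can then take an arbitrarily large $n$ that is $M$-admissible for all $j$.

### 5.1 Reduction to scalar equations

Fix $j$. Let $I$ be the union of $[-Mn,Mn]$ and the intervals $J$ of the sites $2n<|m|\le Mn$. Every site of $I$ with $|m|>2n$ is $n$-regular in $I$. For sites beyond $\pm Mn$ one uses the outermost interval.

Let $\sigma_1\le\sigma_2$ be the two smallest singular values of $P_I(t^0,\rho_j)$. Lemma 5 gives $\sigma_1\le e^{-cMn}$. We claim that $\sigma_2\ge e^{-Cn}$.

Indeed, if $\sigma_2\le e^{-C_0n}$, then (4.3) bounds both singular vectors by $e^{Cn}(e^{-2\kappa|m|}+e^{-C_0n})$. Cut them off at $|m|=C_0n/2\kappa$ and orthonormalize. This gives two orthogonal modes of width $Cn$ and error $e^{-C_0n/2}$, which contradicts Lemma 6 for large $C_0$.

By (4.2), the left and right singular vectors for $\sigma_1$ attain their largest moduli at sites $m_1$ and $m_2$ of $[-2n,2n]$. Delete row $m_1$ and column $m_2$ from $P_I$. **The remaining matrix has an inverse of norm at most $e^{Cn}$.**

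To check this, suppose that $u_{m_2}=0$ and $P_Iu=\alpha\delta_{m_1}+h$. Pairing with the left singular vector gives $|\alpha|\le|I|^{1/2}(\|h\|+\sigma_1\|u\|)$. The bound on $\sigma_2$ then controls the component of $u$ orthogonal to the right singular vector. The condition $u_{m_2}=0$ controls the other component. Thus $\|u\|\le e^{Cn}(\|h\|+\sigma_1\|u\|)$, and the last term can be absorbed.

The bound persists in a complex polydisc of radius $e^{-Cn}$ about $(t^0,\rho_j)$. There we define holomorphic functions $\psi(t,\rho)$ and $f=f_j(t,\rho)$ by

$$
P_I\psi=f\,\delta_{m_1},\qquad\psi_{m_2}=1 .\tag{5.1}
$$

They are real for real arguments. By (4.3) with $\mathcal C=[-3n,3n]$,

$$
|f|\le e^{Cn},\qquad|\psi_m|\le e^{Cn-2\kappa|m|}.
$$

After shrinking the polydisc, the same bounds hold for first and second derivatives.

Suppose that, at a point of the polydisc, $P$ or $P^{\mathsf T}$ has a bounded null sequence with its maximum in $[-Mn,Mn]$. By (4.3), its restriction to $I$ is a null vector of $P_I$ or $P_I^{\mathsf T}$ up to a relative error $e^{-cMn}$. Since $f$ is the Schur complement, it follows that

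$$
|f(t,\rho)|\le e^{-cMn}.\tag{5.2}
$$

In particular this holds at $(t^0,\rho_j)$.

Let $G_{ji}=\partial_{t_i}f_j(t^0,\rho_j)$. Differentiating (5.1) gives

$$
W_{ji}\psi=P_j\,\partial_{t_i}\psi-G_{ji}\delta_{m_1}+O(e^{-cMn}).
$$

Lemma 3b) now yields $|\det G|\ge c$, and so

$$
\|G^{-1}\|\le e^{Cn}.\tag{5.3}
$$

### 5.2 Choice of a resonance

Put $s=e^{-A_2n}$. Let $\mathcal K_1$ be the component of $t^0$ in $\mathcal K\cap\{|t-t^0|\le s\}$. Since $\mathcal K$ is compact and connected, $\mathcal K_1$ contains a point $t^1$ with $|t^1-t^0|=s$.

By (5.3) there is a $j$ for which $d=\sum_iG_{ji}(t^1_i-t^0_i)$ satisfies $|d|\ge se^{-Cn}$. We fix this $j$ and take $d>0$, the other sign being treated in the same way. By the derivative bounds,

$$
f(t^1,\rho)-f(t^0,\rho)=d\,(1+o(1))\qquad(|\rho-\rho_j|\le2e^{-A_1n}).
$$

The mode at $(t^0,\rho_j)$ is also a mode at $(t^1,\rho_j)$, with error $Cs$. By Lemma 7 and (5.2), there is a real $\rho^1$ with $|\rho^1-\rho_j|\le e^{-A_1n}$ and $|f(t^1,\rho^1)|\le e^{-cMn}$.

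Between $\rho_j$ and $\rho^1$, the function $f(t^0,\cdot)$ therefore passes from $o(d)$ to $-d(1+o(1))$. At some intermediate point it lies in $[-2d/3,-d/3]$ and has derivative of modulus at least $de^{A_1n}/3$.

By (D), within $s^2$ of that point there is a phase $\rho_*$ with

$$
2\rho_*+k\theta\in\mathbb Z,\qquad s^{-C}\le k\le2s^{-C},
$$

for some integer $k$. For this phase,

$$
f(t^0,\rho_*)\le-\frac d4,\qquad f(t^1,\rho_*)\ge\frac d4,\qquad|\partial_\rho f(t,\rho_*)|\ge s\quad(t\in\mathcal K_1).\tag{5.4}
$$

From now on $\iota m=k-m$. By (3.3), this reflection combined with transposition exchanges the phases $\rho$ and $2\rho_*-\rho$.

### 5.3 The effective $2\times2$ matrix

Put $K=A_3n$, so that $20k^2\le e^{\epsilon'K}$ and $e^{-9\epsilon K}<d/4$. Let

$$
\mathcal K_2=\{t\in\mathcal K_1:\ |f(t,\rho_*)|\le e^{-9\epsilon K}\}.
$$

Let $t\in\mathcal K_2$. Applying (4.2) to $\psi(t,\rho_*)$ shows that $m_2$ is not $K$-regular. We have $\|2\rho_*+l\theta\|_{\mathbb T}=\|(l-k)\theta\|_{\mathbb T}$. By Lemma 4 and (4.1), every site with $|m|\le10k^2$ at distance at least $2K$ from $\{0,k\}$ is therefore $K$-regular. The sites $2n<|m|\le3Mn$ and their reflections are $n$-regular.

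Choose $m_0\in[k^2,2k^2]$ with $\|m_0\theta\|_{\mathbb T}\le e^{-A_1n}$. Let $\Lambda$ be the $\iota$-invariant interval with right end $m_0+\max I$. It does not depend on $t$. Its last $2K$ sites are $n$-regular in $\Lambda$, by translation from $I$. By reflection, so are its first $2K$ sites.

Thus every site of $\Lambda$ outside

$$
\mathcal C=[-3n,3n]\cup\iota[-3n,3n]
$$

is regular in $\Lambda$, with an interval avoiding $m_1$ and $\iota m_2$. This remains true in a complex polydisc of radius $e^{-CK}$ about $(t,\rho_*)$, in which we now work.

Delete the rows $m_1,\iota m_2$ and the columns $m_2,\iota m_1$ from $P_\Lambda$. **The remaining matrix has an inverse of norm at most $e^{CK}$.**

Indeed, let $u$ vanish at the two columns, and let $h$ be the maximum of $|P_\Lambda u|$ over the remaining rows. By (4.3), the values of $u$ outside $I$ contribute at most $e^{-cMn}\|u\|_\infty+e^{CK}h$ to the rows in $I$. The inverse bound of Section 5.1 gives

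$$\max_I|u|\le e^{CK}h+o(1)\|u\|_\infty .$$

The same holds on $\iota I$ by (3.3). One more use of (4.3) gives $\|u\|_\infty\le e^{CK}h$.

For $v\in\mathbb C^2$ there is therefore a unique vector $\Psi v$ on $\Lambda$, with values $v_1,v_2$ at $m_2,\iota m_1$, such that

$$
P_\Lambda\Psi v=(Fv)_1\delta_{m_1}+(Fv)_2\delta_{\iota m_2}.\tag{5.5}
$$

This defines a holomorphic $2\times2$ matrix $F(t,\rho)$, real for real arguments. By (4.3),

$$
|(\Psi v)_m|\le e^{CK-2\kappa\operatorname{dist}(m,\mathcal C)}|v|.\tag{5.6}
$$

Compare the columns of $\Psi$ with the solution of (5.1) and with its reflected transposed counterpart. This gives

$$
F(t,\rho)=\begin{pmatrix}f(t,\rho)&0\\0&f(t,2\rho_*-\rho)\end{pmatrix}+O(e^{-cMn}).\tag{5.7}
$$

By Cauchy's estimates, (5.6) and (5.7) may be differentiated. Moreover, (3.3) gives the exact identity

$$
F_{22}(t,\rho)=F_{11}(t,2\rho_*-\rho).\tag{5.8}
$$

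The continuous real function $F_{11}(\cdot,\rho_*)$ must vanish somewhere on $\mathcal K_2$. Otherwise its sign on $\mathcal K_2$, together with the sign of $f(\cdot,\rho_*)$ on the rest of $\mathcal K_1$, would split $\mathcal K_1$ into two disjoint closed sets. Both would be nonempty by (5.4). So there is a point

$$
t^*\in\Sigma\quad\text{with}\quad F_{11}(t^*,\rho_*)=0 .
$$

### 5.4 End of the proof

By (5.7), the normalized vector $\psi(t^*,\rho_*)$ is a mode of width $Cn$ and error $e^{-cMn}$. Apply Lemma 7, and reflect by $\iota$ in the transposed case. We obtain a null sequence $u$ of $P(t^*,\rho_*+\xi)$ with

$$
\xi\in\mathbb R,\qquad|\xi|\le e^{-A_4n},\qquad\sup|u_m|=1 .
$$

By (4.2) the supremum is attained in $\mathcal C$. By (4.3), $|u_m|\le e^{-ck^2}$ for $k^2/2\le|m|\le5k^2$. Hence $P_\Lambda(u|_\Lambda)=O(e^{-ck^2})$.

Write $F$ and $\Psi$ for their values at $(t^*,\rho_*+\xi)$. We have three facts.

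**i) $F$ is nearly singular.** The inverse bound of Section 5.3 shows that $(u_{m_2},u_{\iota m_1})$ has norm at least $e^{-CK}$. After normalization it is a unit vector $v$ with $|Fv|\le e^{-ck^2}$.

**ii) $\|F\|\ge e^{-Ck}$.** By (5.5) and (5.6), the range of $\Psi$ contains two orthogonal modes of width $Ck$ and error $\|F\|+e^{-ck^2}$. The bound follows from Lemma 6.

**iii) $F$ is nearly traceless.** By (5.4) and (5.7), $F_{11}=\alpha\xi+O(e^{CK}\xi^2)$ with $|\alpha|\ge s/2$. So $\|F\|\ge s|\xi|/4$. By (5.8) the linear terms cancel in the trace, and

$$
|F_{11}+F_{22}|\le e^{CK}\xi^2\le\delta\|F\|,\qquad\delta=e^{CK-A_4n}.
$$

Below we allow the constant $C$ in $\delta$ to increase. Since $A_4\gg A_3$, $\delta$ still tends to zero.

Write $F$ in an orthonormal basis $(v,v^\perp)$. By i)–iii), all entries except the upper right one are $O(\delta\|F\|)$. So there is a multiple $v'$ of $v^\perp$ with

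$$
Fv'=v+O(\delta),\qquad|v'|\le e^{Ck}.
$$

By (5.7), $\partial_{t_i}F=f'_i\cdot\mathbf 1+O(\delta)$, where $f'_i=\partial_{t_i}f(t^*,\rho_*)$. Differentiating (5.5) now gives, for every $i$,

$$
W_{ji}\Psi v=P_j\big((\partial_{t_i}\Psi)v-f'_i\,\Psi v'\big)+O(\delta).
$$

Apply Lemma 3b) at $t^*$ with $\eta=e^{-ck^2}$ and $L=e^{Ck}$. In the $j$-th factor use $\Psi v$, divided by its norm, which is at least $1$. In the other factors use the approximate null vectors supplied by Lemma 3a), with $\varphi=0$.

The $j$-th row of $(h_{ji})$ is $O(\delta)$ and the other rows are bounded. Hence $C\delta\ge c-o(1)$, which is false for large $n$. This proves Theorem 4. ∎

**Remark.** The rotation algebras form a continuous field, so $\Sigma$ is upper semicontinuous in $\theta$. The irrational $\theta$ for which all components of $\Sigma$ have diameter less than a given number thus form a relatively open set. Total disconnectedness therefore extends to a dense $G_\delta$ set of $\theta$, which contains Liouville numbers.

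## 6 Outlook

Two cases are not settled here. For a general Liouville $\theta$, small denominators invalidate our construction of $S$. When two of the $\mu_i$ coincide, one of the annuli on which the argument relies collapses. A reformulation of Theorem 2 by nonlinear integral equations, as suggested in [5], also remains to be found.

## Appendix A. Construction of the SOV representation

Replace $\mu_i$ by $z^{2N-i}\mu_i$ in the path weights, so that $e_i$ and $r_j$ depend on $z$. Choose $R>1$ with $R\mu_i<\mu_{i+1}$ for all $i$. The Yang–Baxter relation holds for every $z$. It gives $[\mathsf A(x),\mathsf A(x')]=[\mathsf B(x),\mathsf B(x')]=0$ and

$$
\begin{aligned}(qx-x'/q)\,\mathsf B(x)\mathsf A(x')&=(x-x')\,\mathsf A(x')\mathsf B(x)+(q-q^{-1})x'\,\mathsf B(x')\mathsf A(x),\\(qx'-x/q)\,\mathsf B(x)\mathsf D(x')&=(x'-x)\,\mathsf D(x')\mathsf B(x)+(q-q^{-1})x'\,\mathsf B(x')\mathsf D(x).\end{aligned}\tag{A.1}
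$$

Write $\mathsf B(x)=\sum_ke_{2k-1}\mathsf b_kx^{k-1}$. The $\mathsf b_k=Z_k+O(z)$ are commuting polynomials in $z$. We construct $S$ as a formal series and then prove that it converges for $|z|<R$.

We say that $Z^mY^\nu$, with $m,\nu\in\mathbb Z^N$, has *weight* $\nu$. Elements of weight zero are called *diagonal*, and $[\,\cdot\,]_0$ denotes the diagonal part.

### A.1 Formal diagonalization

Suppose that the $\mathsf b_k$ are diagonal modulo $z^n$, with off-diagonal terms $\phi_k$ at order $n$. Commutativity gives $[Z_k,\phi_l]=[Z_l,\phi_k]$. On each nonzero weight some $\operatorname{ad}Z_k$ is invertible, because $q$ is not a root of unity. So $\phi_k=[h,Z_k]$ for a single $h$, and conjugation by $1+z^nh$ removes these terms.

By induction there is a series $S=1+O(z)$, commuting with $\Theta$, for which all $S^{-1}\mathsf b_kS$ are diagonal. After right multiplication by a diagonal series we may assume that

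$$
[S^{-1}\partial_zS]_0=0.\tag{A.2}
$$

The same induction shows that the coefficient of $z^n$ in $S^{\pm1}$ has degree at most $Cn$.

### A.2 Identification of the separated variables

In this appendix a tilde denotes conjugation by $S$. By Hensel's lemma,

$$
\tilde{\mathsf B}(x)=\mu_{2N}\tilde{\mathsf b}_N\prod_j(x-\hat x_j),\qquad\hat x_j=r_j(X_j+O(z)),
$$

with $\hat x_j$ diagonal. Substitute $x'=\hat x_j$ from the left in the first line of (A.1). Any weight $\nu$ occurring in $\tilde{\mathsf A}(\hat x_j)$ must then satisfy

$$
Y^\nu\tilde{\mathsf B}(x)Y^{-\nu}=q\,\frac{x-\omega\hat x_j}{x-\hat x_j}\,\tilde{\mathsf B}(x).\tag{A.3}
$$

The lowest order in $z$ forces $Y^\nu=Y_j$. This weight does occur, since the leading term of $\tilde{\mathsf A}(\hat x_j)$ is $e_{2j}x_j^jY_j$. Treating $\mathsf D$ in the same way, we get

$$
\tilde{\mathsf A}(\hat x_j)=e_{2j}x_j^jF_jY_j,\qquad\tilde{\mathsf D}(\hat x_j)=h_jY_j^{-1},
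$$

with $F_j=1+O(z)$ and $h_j$ diagonal.

By (A.3) and $\mathsf B\Theta=q\Theta\mathsf B$, the diagonal series $\hat x_j/x_j$ and $\tilde{\mathsf b}_N/Z_N$ commute with $Y_1,\dots,Y_N$. They are therefore scalar series $c_j(z)$ and $c_N(z)$.

To find them, consider series $w=p(1+E)$, where $p$ is a scalar multiple of a monomial in $z$ and the generators, and $E=O(z)$. Put $\mathcal L(w)=\operatorname{tr}\log(1+E)$, with $\operatorname{tr}$ the constant term. Differentiating in $z$ shows that $\mathcal L(ww')=\mathcal L(w)+\mathcal L(w')$. Also $\mathcal L(w)=0$ if all exponents in $E$ lie in an open half-space whose boundary contains the origin.

Take $x=\mu_{2k-1}(z)\mu_{2k}(z)$. The leading monomial of $\mathsf B(x)$ is $Z_k$, so $\mathcal L(\mathsf B(x))=0$ by (V). The factorized form gives $\mathcal L(\tilde{\mathsf B}(x))=\log(c_k\cdots c_gc_N)$. This holds for $1\le k\le N$, so all the $c$'s equal $1$. This proves (3.1) formally.

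Next take $x=r_j$. The leading monomial of $\mathsf A(x)$ is $Y_j$, so $\mathcal L(\mathsf A(x))=0$. Lagrange interpolation gives

$$
\tilde{\mathsf A}(x)=\sum_{l=1}^g\frac x{x_l}\prod_{k\ne l}\frac{x-x_k}{x_l-x_k}\;e_{2l}x_l^lF_lY_l+(\text{terms with the weights of }Y_0,Y_N).
$$

Relative to the term $l=j$, all other terms have $\nu_j=-1$ and do not affect $\mathcal L$. The interpolation factor of that term has $\mathcal L=0$. Therefore

$$
\operatorname{tr}\log F_j=0.\tag{A.4}
$$

### A.3 Convergence

Consider the formal projection $\Pi w=S[S^{-1}w]_0$, and write $\Pi=\sum_nz^n\Pi_n$. The operator $\Pi_n$ annihilates all weights with $|\nu|>Cn$. If $w$ has weights $|\nu|\le Cn$, then modulo $z^{n+1}$ the series $S^{-1}w$ has weights $|\nu|\le K:=2Cn$.

Let $\mathsf B^0$ be the right side of (3.1). Define an operator on $\mathcal A$ by

$$
\mathcal P=\prod_{0<|m|\le K}\ \frac{\mathsf b_NZ_N^{-1}-q^m}{1-q^m}\ \prod_{j=1}^g\frac{\mathsf B(\omega^mx_j)}{\mathsf B^0(\omega^mx_j)} .
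$$

Here the $\mathsf b_k$ act by left multiplication. The $Z_k$, and hence the $x_j$, act by right multiplication.

On $SY^\nu d$ with $d$ diagonal, $\mathsf b_k$ acts as right multiplication by $Y^{-\nu}Z_kY^\nu$. There are three cases for $|\nu|\le K$.

- If $\nu_j\ne0$ for some $j\le g$, the factor $\mathsf B(\omega^{-\nu_j}x_j)$ vanishes.
- If only $\nu_N\ne0$, the first factor with $m=\nu_N$ vanishes.
- If $\nu=0$, every factor equals $1$.

So $\mathcal Pw=\Pi w$ modulo $z^{n+1}$.

We now bound $\mathcal P$ on $|z|=R$. Divide numerator and denominator of each $\mathsf B/\mathsf B^0$ by $e_{2j-1}r_j^{j-1}$. Its modulus is $\max_k|e_{2k-1}x^{k-1}|$ on $|x|=|r_j|$. By Lemma 1 and Cauchy's inequality in $x$, the product of the numerators has norm $e^{o(K)}$.

Each denominator is a unitary monomial times $1-\omega^m$ times factors $1-\omega^{\pm m}\xi$. Here $\xi$ is a ratio of two $x_k$, of norm less than $1$. We have

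$$
\Big\|\prod_{m=1}^K(1-\omega^{\pm m}\xi)^{-1}\Big\|\le\exp\sum_{l\ge1}\frac{2\|\xi\|^l}{l\,|1-\omega^l|}\le C,
$$

and (F2) controls $\prod(1-\omega^m)$.

Letting $x\to\infty$ in Lemma 1 gives $\|\mathsf b_N^l\|\le e^{o(l)}$. The $q$-binomial theorem and (F2) then bound the product of the first factors by $e^{o(K)}$.

Thus $\mathcal P$ is holomorphic on $|z|\le R$ with norm at most $e^{o(n)}$. It follows that $\|\Pi_n\|\le R^{-n}e^{o(n)}$, so $\Pi$ is a holomorphic family of bounded operators on $|z|<R$.

We have $\Pi S=S$, and $\Pi\,\partial_zS=0$ by (A.2). Hence $S$ solves Kato's transport equation [21],

$$
\partial_zS=(\partial_z\Pi)S .
$$

This equation is linear, so $S$ converges on $|z|<R$. The same argument, with left and right exchanged and the projection $w\mapsto[wS]_0S^{-1}$, applies to $S^{-1}$. The degree bound of A.1 then gives exponential decay of the coefficients at $z=1$.

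### A.4 Choice of gauge

By (2.1),

$$e_{2j}x_j^jF_j\,Y_jh_jY_j^{-1}=\Delta(x_j).$$

So $F_j$, which is a function of $X_1,\dots,X_g$, has no zero on the unit torus for $|z|<R$. At $z=1$ it has an analytic logarithm, of zero mean by (A.4).

Commutativity of the family $\mathsf A$ gives $F_jY_jF_kY_k=F_kY_kF_jY_j$. By (D), Fourier series then provide an analytic $\varphi(X)$ with $\log F_j=Y_j\varphi Y_j^{-1}-\varphi$ for all $j$. Replacing $S$ by $Se^{-\varphi}$ makes every $F_j$ equal to $1$.

By (F1), a further multiplication by functions of the single variables $x_j$ makes $F_j=\zeta_j\mathtt a(x_j)/(e_{2j}x_j^j)$, since the logarithm of this function has zero mean. The determinant relation then gives $h_j=\zeta_j^{-1}\mathtt d(x_j)$. This is (3.2). ∎

## Appendix B. Properties of the separated equations

### B.1 Proof of Lemma 4

We first show that, for any interval $J$ of $K$ sites,

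$$
|\operatorname{adj}(P_J)(l,l')|\le e^{o(K)-\gamma|l-l'|}.\tag{B.1}
$$

Let $P^\pm$ be the conjugates of $P$ by $\operatorname{diag}(e^{\pm\gamma m})$. They correspond to the circles of radius $r_je^{\pm\gamma}$. By Lemma 2 they are invertible when $\operatorname{Im}\rho\ne0$.

There, $\operatorname{tr}\log|P^\pm|$ is harmonic in $\rho$, independent of $\operatorname{Re}\rho$, and equal to $2\pi|\operatorname{Im}\rho|+o(1)$ at infinity. So it equals $2\pi|\operatorname{Im}\rho|$.

For $T=P^\pm_J$ and $\delta>0$ we have

$$
\|\operatorname{adj}T\|\le\delta^{-1}\det(T^*T+\delta^2)^{1/2}.
$$

By polynomial approximation and unique ergodicity, $K^{-1}\log\det(T^*T+\delta^2)$ converges uniformly to $\operatorname{tr}\log(|P^\pm|^2+\delta^2)$. Fix $h>0$ and take $\delta$ small. Then $\|\operatorname{adj}T\|\le e^{7hK}$ on the lines $\operatorname{Im}\rho=\pm h$, for large $K$ and uniformly in $t\in\Sigma$. The maximum principle extends this bound to real $\rho$, which proves (B.1).

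Let $\bar m$ be the midpoint of $J$. By (3.3), $\det P_J$ is a fixed monic polynomial of degree $K$ in $2\cos2\pi(\rho+\bar m\theta)$.

Each of $m,m'$ lies, with margin $K/8$, in at least $3K/4$ intervals $J$. Their midpoints form two runs. By (4.1), at most one sum $l$ of two midpoints has $\|2\rho+l\theta\|_{\mathbb T}<e^{-\epsilon K}$. By hypothesis it comes from a single run. Keeping only the larger part of that run on one side of $l/2$ removes it and leaves more than $K+1$ midpoints.

Select $K+1$ of them, forming two runs, and let $c_i$ be the corresponding values of $2\cos2\pi(\rho+\bar m\theta)$. Each product $\prod_{i'\ne i}|c_i-c_{i'}|$ splits into four sine products. By (F2) and (4.1) it is at least $e^{-4\epsilon K}$. Lagrange's formula

$$
1=\sum_i\frac{\det P_{J_i}}{\prod_{i'\ne i}(c_i-c_{i'})}
$$

then gives $|\det P_{J_i}|\ge e^{-5\epsilon K}$ for some $i$.

With (B.1), this yields $|P_{J_i}^{-1}(l,l')|\le e^{6\epsilon K-\gamma|l-l'|}$. A Neumann series gives the stability statement. ∎

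### B.2 Proof of Lemma 5

Suppose that $P$ were bounded below on $\ell^\infty$. Conjugation by slowly varying weights would give $|u_l|\le C\sup_me^{-c|m-l|}|(Pu)_m|$. Then $P$ would be bounded below on $\ell^2$, contrary to Lemma 3a).

So $P$ has approximate null sequences in $\ell^\infty$. Translate their near-maxima to the origin and pass to a limit. This gives $\rho$ and $u$. By (4.2), the origin is not regular at any large scale.

By (4.1), at most one $l$ with $|l|\le(4M)^{g+1}n_0$ has $\|2\rho+l\theta\|_{\mathbb T}<e^{-\epsilon n_0}$. By Lemma 4 with $m'=0$, a scale $n$ in the list is admissible unless $n<|l|\le4Mn$. This excludes at most one scale.

For admissible $n$, (4.3) gives $|u_m|\le e^{-2\kappa\min(|m|-2n,\,3Mn-|m|)}$. The last assertion follows. ∎

### B.3 Proof of Lemma 6

Return to $\mathcal B_\zeta$ with $|\zeta|=|\zeta_j|$. On Laurent coefficients it is a recursion of order $N$:

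$$
(\mathcal B_\zeta Q)_m=\sum_{i=0}^Nc_i(\zeta\omega^{m-i})Q_{m-i},\qquad c_i(\xi)=\mathtt a_i\xi-t_i+\mathtt d_i/\xi .
$$

The zeros of $c_0$ have modulus $y(0)$ and those of $c_N$ have modulus $y(\infty)=1$. Neither equals $|\zeta_j|$. So the recursion defines a continuous $GL_N(\mathbb C)$ cocycle over the rotation.

Choose $r_-\in(\mu_{2j-1}^2,\mu_{2j}^2)$ and $r_+\in(\mu_{2j+1}^2,\mu_{2j+2}^2)$. Then $y(r_+)<|\zeta_j|<y(r_-)$, and by Lemma 2 the operator $\mathcal B_\zeta$ is invertible on both circles.

We use Mather's theorem [22]: if the first-order difference operator of a continuous invertible cocycle is invertible on $\ell^2$, then the cocycle has an exponential dichotomy, with continuous projections. It gives a dichotomy for each of the weights $r_\pm^m$.

The dimension of the stable space is the index of the half-line problem with unknowns $m\ge0$ and equations $m\ge N$, since that problem is surjective. The index is constant while $\mathcal B_\zeta$ stays invertible.

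- At $r_+$, let $\zeta\to\infty$. The index is $N$ minus the number of zeros of $\mathtt a$ in $|x|<r_+$, that is, $N-j-1$.
- At $r_-$, let $\zeta\to0$. The zeros of $\mathtt d$ give the index $N-j+1$.

With the weight $r_j^m$, the cocycle therefore splits continuously into a uniformly contracting bundle, a **two-dimensional** center, and a uniformly expanding bundle.

Suppose there are two orthogonal modes of width $w$ and error $\eta=e^{-C_1w}$. Multiply them by $\Phi_j$. Their state vectors are bounded by $C\min(1,e^{w-\kappa|m|})$ and obey the recursion up to $C\eta$. Their components outside the center are therefore $O(\eta)$.

The area $D_m$ spanned by their center components satisfies $|D_{m+1}-d_mD_m|\le C\eta$, where $d_m$ is a positive continuous function of the phase. If $\log d$ has nonnegative mean, iterate to the right; otherwise iterate to the left. Unique ergodicity gives

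$$
D_0\le e^{o(l)}(D_{\pm l}+Cl\eta).
$$

Taking $l=\lceil C_1w/\kappa\rceil$ yields $D_0\le e^{-C_1w/2}$.

Some normalized combination of the two modes thus has a state vector of size $Ce^{-C_1w/4}$ at the origin. By the recursion, it is at most $e^{Cw-C_1w/4}$ for $|m|\le3w/\kappa$. Beyond that range it is at most $Ce^{w-\kappa|m|}$. For large $C_1$ its norm tends to zero, a contradiction. ∎

### B.4 Proof of Lemma 7

Let $\rho''$ and $u$ be given by Lemma 5. Fix a large $M$ and an admissible scale $n\in\{\lceil w\rceil,4M\lceil w\rceil\}$. We obtain a mode $\psi'$ at $\rho''$ of width $Cn$ and error $e^{-cMn}$. If $A'$ is large, the given mode $\psi$ obeys the same bounds.

Put $z=e^{2\pi i\rho}$, $z'=e^{2\pi i\rho''}$ and

$$
\mathcal W(X)=z\,\psi(\omega X)\psi'(X)-z'\psi(X)\psi'(\omega X).
$$

The two difference equations and the decay of the modes give

$$
|(1-zz'\omega^m)\mathcal W_m|\le Ce^{-cMn},\qquad|\mathcal W_m|\le e^{Cn-\kappa|m|/2}.
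$$

So either $\|\rho+\rho''+m\theta\|_{\mathbb T}\le e^{-cMn/2}$ for some $|m|\le Mn$, or $|\mathcal W|\le e^{-c'Mn}$ on the annulus $|\log|X||\le\kappa/8$.

Consider the second case. The functions $\psi,\psi'$ are at most $e^{Cn}$ on a larger annulus, and each reaches modulus $1$ on the unit circle. By Cartan's minimum modulus estimate [23], both have modulus at least $e^{-Cn}$ on some circle in the smaller annulus. By Jensen's formula their winding numbers there are $O(n)$.

On that circle write $\psi/\psi'=X^me^{h(X)}$, with $|m|\le Cn$. Smallness of $\mathcal W$ gives

$$
(z/z')\,\omega^me^{h(\omega X)-h(X)}=1+O(e^{-cMn}).
$$

The exponent has zero mean, so $\|\rho-\rho''+m\theta\|_{\mathbb T}\le Ce^{-cMn}$.

In either case, a translate of $u$ by at most $Mn$ sites is a null sequence at a phase within $e^{-cMn}$ of $\rho$ or of $-\rho$. For $-\rho$, apply (3.3) with $k=0$. Choosing $M$ large in terms of $A$ completes the proof. ∎
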